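\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}

\newcommand{\Oh}{\mathrm{O}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\prob}{\mathbf{P}}

\title[The left tail of the Hartman-Watson density]{The left tail of the
Hartman-Watson density: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  Gerhold [\emph{J.~Appl.\ Probab.}~48 (2011)] found the small time asymptotics
  of the Hartman-Watson density. We give a short proof of his theorem,
  with a smaller error term. It starts from Schl\"afli's contour integral
  and needs only elementary inequalities for the exponential function.
\end{abstract}

\keywords{Hartman-Watson distribution, Schl\"afli integral, saddle point method}

\subjclass[2020]{Primary: 62E20; Secondary: 60J65}

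\maketitle

\section{Introduction and main result}

In the Black-Scholes model, the price of an Asian option depends on the law of
$A_t^{(\mu)}=\int_0^t \e^{2(W_s+\mu s)}\,\dd s$, where~$W$ is a standard
Brownian motion. By a result of Yor~\cite{Yo92},
\[
  \prob[A_t^{(\mu)}\in\dd v,\ W_t+\mu t\in\dd w]
  =\exp\Big(\mu w-\frac{\mu^2t}{2}-\frac{1+\e^{2w}}{2v}\Big)
  \mathrm{I}_0(\e^w/v)f_{\e^w/v}(t)\,\frac{\dd v\,\dd w}{v}.
\]
Here $\mathrm{I}_\nu$ is the modified Bessel function of the first kind,
and~$f_r$ is the continuous density of the Hartman-Watson
distribution~\cite{HaWa74} with parameter $r>0$, which is characterized by
\begin{equation}\label{eq:def}
  \int_0^\infty \e^{-\nu^2t/2}f_r(t)\,\dd t
  =\frac{\mathrm{I}_\nu(r)}{\mathrm{I}_0(r)},\qquad \nu>0.
\end{equation}
This density is hard to compute for small~$t$. Barrieu, Rouault, and
Yor~\cite{BaRoYo04} showed that the logarithm of its distribution function is
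asymptotic to $-\log(1/t)^2/(2t)$ as $t\to0$, and
Gerhold~\cite[Theorem~1]{Ge11} obtained the following result for~$f_r$ itself.
Throughout, $r$ is fixed, implied constants may depend on~$r$, and
\[
  \rho=\log\frac{r}{2\sqrt2}.
\]

\begin{theorem}\label{thm:main}
  If $t>0$ is small enough, then the equation
  \begin{equation}\label{eq:sp}
    t=\frac{\log u}{2\sqrt{2u}}-\frac{\rho}{\sqrt{2u}}+\frac{1}{4u}
  \end{equation}
  has a largest solution $u_0=u_0(t)$. As $t\to0$,
  \begin{align}
    f_r(t)&=\frac{\sqrt{\e}}{\pi\,\mathrm{I}_0(r)}
      \sqrt{\frac{u_0}{\log u_0-2-2\rho}}\;\e^{-tu_0+\sqrt{2u_0}}
      \Big(1+\Oh\big(\sqrt t\log(1/t)^2\big)\Big) \label{eq:main}\\
    &=\frac{\sqrt{\e}}{2\pi\,\mathrm{I}_0(r)}\,\frac{\log(1/t)^{1/2}}{t}\,
      \e^{-tu_0+\sqrt{2u_0}}
      \bigg(1+\Oh\Big(\frac{\log\log(1/t)}{\log(1/t)}\Big)\bigg).
      \label{eq:rough}
  \end{align}
\end{theorem}

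Our proof, in Sections~\ref{se:analysis} and~\ref{se:tail},
gives~\eqref{eq:main} with the smaller error $\Oh(\sqrt{t/\log(1/t)})$.
A few more lines in Section~\ref{se:comments} reduce this to $\Oh(t/\log(1/t))$.

The proof in~\cite{Ge11} applies the saddle point method to the Laplace
inversion integral. It uses the expansion of~$\mathrm{I}_\nu$ for large complex
order, divides the contour into a central range and two kinds of tails, and
controls the inner tails by a monotonicity lemma.
Pirjol~\cite{Pi20} later applied the method to an integral formula of
Yor~\cite{Yo80}, along curves of steepest descent, and obtained an expansion for
$t\to0$ with~$rt$ fixed. He also proposed an error bound that is uniform in~$rt$,
and so would cover fixed~$r$, but it is conditional on an inequality supported
by numerical tests~\cite{Pi20,Pi25}.

Like Pirjol, we start from Yor's inversion of~\eqref{eq:def}. We keep it in the
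form of an integral over a segment and two rays, and place the segment at the
abscissa~$t\sqrt{2u_0}$. A single Gaussian then dominates the integrand on the
whole segment, and the rays are bounded by an integral that can be evaluated
exactly. No asymptotics of special functions, cut-off parameters, or
monotonicity arguments are needed.

\section{Analysis of the Schl\"afli integral}\label{se:analysis}

We first recall Yor's inversion~\cite{Yo80}; see also Matsumoto and
Yor~\cite[Appendix~A]{MaYo05}. For $x>\pi$, let~$C_x$ be the polygonal path
\[
  \infty-\im\pi\ \longrightarrow\ x-\im\pi\ \longrightarrow\ x+\im\pi\
  \longrightarrow\ \infty+\im\pi.
\]
Schl\"afli's formula~\cite[Section~6.22]{Wa44} and the Laplace transform of the
L\'evy density state that, for $\nu>0$,
\[
  \mathrm{I}_\nu(r)=\frac{1}{2\pi\im}\int_{C_x}\e^{r\cosh z-\nu z}\,\dd z,
  \qquad
  \e^{-\nu z}=\int_0^\infty \e^{-\nu^2t/2}\,
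    \frac{z\,\e^{-z^2/(2t)}}{\sqrt{2\pi t^3}}\,\dd t.
\]
The second identity extends analytically from $z>0$ to the sector
$|\arg z|<\pi/4$, which contains~$C_x$. Insert it into the first.
Fubini's theorem applies, because the $t$-integral of the modulus is at most
$|z|/\sqrt{\Re(z^2)}$, which is bounded on~$C_x$, and $|\e^{r\cosh z}|$ is
integrable along~$C_x$. By~\eqref{eq:def} and the uniqueness of Laplace
transforms,
\begin{equation}\label{eq:rep}
  \mathrm{I}_0(r)f_r(t)=\frac{1}{\im\,(2\pi t)^{3/2}}
  \int_{C_x}z\,\e^{r\cosh z-z^2/(2t)}\,\dd z.
\end{equation}
The right-hand side is continuous in~$t$, so~\eqref{eq:rep} holds for all $t>0$
and $x>\pi$. In particular, we may let~$x$ depend on~$t$.

The right-hand side of~\eqref{eq:sp} is continuous, is positive for large~$u$,
and tends to zero as $u\to\infty$. Hence~$u_0$ exists for small~$t$, and
$u_0\to\infty$ as $t\to0$. We put
\[
  a=\sqrt{2u_0},\qquad x=ta.
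\]
Multiplied by~$a$, equation~\eqref{eq:sp} reads
\begin{equation}\label{eq:x}
  x=\frac12\log u_0-\rho+\frac1{2a}=\log\frac{2a}{r}+\frac1{2a}.
\end{equation}
Thus $x\to\infty$, and we may assume that $x\geq15$.

Consider the segment $z=x+\im y$, $|y|\leq\pi$. All estimates below are uniform
in~$y$. By~\eqref{eq:x}, we have
$\frac r2\e^x=a\,\e^{1/(2a)}=a+\frac12+\Oh(1/a)$ and $\e^{-x}=\Oh(1/a)$.
Therefore
\[
  r\cosh z=\big(a+\tfrac12\big)\e^{\im y}+\Oh(1/a),\qquad
  \frac{z^2}{2t}=\frac{ta^2}{2}+\im ay-\frac{y^2}{2t}.
\]
So the integrand of~\eqref{eq:rep} equals $K\e^{g(y)}$, where
$K=x\,\e^{1/2+a-ta^2/2}$ and
\begin{equation}\label{eq:g}
  g(y)=a(\e^{\im y}-1-\im y)+\frac{y^2}{2t}
  +\frac{\e^{\im y}-1}{2}+\log\Big(1+\frac{\im y}{x}\Big)+\Oh(1/a).
\end{equation}
The third and fourth terms are $\Oh(|y|)$. With $b=a-1/t=a(1-1/x)$, the
inequality $|\e^{\im y}-1-\im y+y^2/2|\leq|y|^3/6$ gives
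\begin{equation}\label{eq:taylor}
  g(y)=-\tfrac12by^2+\Oh\big(a|y|^3+|y|+1/a\big).
\end{equation}
Moreover, $1-\cos y\geq2y^2/\pi^2\geq y^2/5$ for $|y|\leq\pi$, and
$1/(2t)=a/(2x)\leq a/30$. Hence
\begin{equation}\label{eq:major}
  \max\big\{\Re g(y),\,-\tfrac12by^2\big\}\leq-\tfrac16ay^2+\Oh(1)
\end{equation}
on the whole segment. Since $|\e^v-\e^w|\leq|v-w|\,\e^{\max\{\Re v,\Re w\}}$
for complex~$v$ and~$w$, it follows from~\eqref{eq:taylor}
and~\eqref{eq:major} that
\[
  \int_{-\pi}^{\pi}\big|\e^{g(y)}-\e^{-by^2/2}\big|\,\dd y
  =\Oh\bigg(\int_{-\infty}^{\infty}\big(a|y|^3+|y|+1/a\big)\e^{-ay^2/6}\,\dd y\bigg)
  =\Oh(1/a).
\]
Extending the integral of $\e^{-by^2/2}$ to the real line adds at most
$\int_{-\infty}^\infty|y|\e^{-by^2/2}\,\dd y=2/b$. As $b\sim a$, we conclude that
\begin{equation}\label{eq:central}
  \int_{-\pi}^{\pi}\e^{g(y)}\,\dd y
  =\sqrt{\frac{2\pi}{b}}\,\big(1+\Oh(a^{-1/2})\big).
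\end{equation}

\section{Tail estimate}\label{se:tail}

On the rays $z=s\pm\im\pi$, $s\geq x$, we have $\cosh z=-\cosh s<0$ and
$|z|\leq2s$. Their joint contribution to the integral in~\eqref{eq:rep} is
therefore at most
\begin{equation}\label{eq:tail}
  4\int_x^\infty s\,\e^{(\pi^2-s^2)/(2t)}\,\dd s
  =4t\,\e^{\pi^2/(2t)-ta^2/2}=\Oh\big(K\e^{-a/2}\big)
\end{equation}
in modulus, because $\pi^2/(2t)\leq\pi^2a/30<a/2$.

We insert~\eqref{eq:central} and~\eqref{eq:tail} into~\eqref{eq:rep}.
Since $b=(x-1)/t$ and $x/t=a$, this yields
\begin{equation}\label{eq:result}
  f_r(t)=\frac{\sqrt{\e}}{2\pi\,\mathrm{I}_0(r)}\,\frac{a}{\sqrt{x-1}}\,
  \e^{-ta^2/2+a}\big(1+\Oh(a^{-1/2})\big).
\end{equation}
It remains to return to the notation of the theorem. The exponent is
$-tu_0+\sqrt{2u_0}$. By~\eqref{eq:x}, we have
$\log u_0-2-2\rho=2(x-1)-1/a$, so that
\begin{equation}\label{eq:prefactor}
  \frac{a}{\sqrt{x-1}}
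  =2\sqrt{\frac{u_0}{\log u_0-2-2\rho}}\,\big(1+\Oh(1/a)\big).
\end{equation}
Putting $a=x/t$ in~\eqref{eq:x} gives $x=\log(1/t)+\log x+\Oh(1)$.
Hence $x\sim\log(1/t)$, and then $x=\log(1/t)+\Oh(\log\log(1/t))$.
Consequently,
\[
  a\sim\frac{\log(1/t)}{t},\qquad
  \frac{a}{\sqrt{x-1}}=\frac{\log(1/t)^{1/2}}{t}
  \bigg(1+\Oh\Big(\frac{\log\log(1/t)}{\log(1/t)}\Big)\bigg).
\]
Now~\eqref{eq:result} gives both~\eqref{eq:main}, with relative error
$\Oh(\sqrt{t/\log(1/t)})$, and~\eqref{eq:rough}.
This proves Theorem~\ref{thm:main}.\qed

\section{Comments}\label{se:comments}

The first term of~\eqref{eq:g} is the exponent that appears when Stirling's
formula is derived from Cauchy's integral over a circle
(cf.\ Hayman~\cite{Ha56}), and the use of a Gaussian majorant is familiar from
proofs of local limit theorems (cf.\ Feller~\cite[Chapters~XV--XVI]{Fe71}).
These ideas are classical, and the representation~\eqref{eq:rep} is Yor's.
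What we add is the observation that the choice $x=t\sqrt{2u_0}$
turns~\eqref{eq:rep} into an integral of this type. The point~$x$ is only an
approximate saddle point of $r\cosh z-z^2/(2t)$, but the discrepancy is absorbed
by the term $\Oh(|y|)$ in~\eqref{eq:taylor}.

The error term improves further if we use the symmetry of the segment.
Put $\delta(y)=g(y)+\frac12by^2$. One more order of Taylor expansion
in~\eqref{eq:g} gives
\[
  \delta(y)=\im p(y)+\Oh\big(ay^4+y^2+1/a\big),\qquad
  p(y)=\Big(\frac12+\frac1x\Big)y-\frac{ay^3}{6}.
\]
From $|\e^\delta-1-\delta|\leq|\delta|^2\e^{\max\{0,\Re\delta\}}$,
\eqref{eq:taylor}, and~\eqref{eq:major}, we get
\[
  \e^{g(y)}=\big(1+\im p(y)\big)\e^{-by^2/2}
  +\Oh\Big(\big(a^2y^6+ay^4+y^2+1/a\big)\e^{-ay^2/6}\Big).
\]
Since~$p$ is odd, it does not contribute to the integral over $[-\pi,\pi]$.
The remainder contributes $\Oh(a^{-3/2})$, and completing the Gaussian integral
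adds at most $\int_{-\infty}^\infty y^2\e^{-by^2/2}\,\dd y=\Oh(a^{-3/2})$.
Thus the relative error in~\eqref{eq:central} is $\Oh(1/a)$.
By~\eqref{eq:tail} and~\eqref{eq:prefactor}, formula~\eqref{eq:main} holds with
relative error $\Oh(t/\log(1/t))$.

\end{document}
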